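# Petrov type N waves in modified gravity: a classification for the scalar–tensor and f(R) models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Petrov type N solutions of the Einstein equations with a scalar field are classified for an arbitrary potential, with no ansatz for the metric or the scalar and no assumption on the rays. Apart from Einstein spaces there are three families: Kundt waves with a null scalar gradient, Kundt waves on domain walls, and shearing waves that exist only for the potentials obeying $V''=\frac43V$. Each family is reduced to linear equations on a background fixed by ordinary differential equations. This gives all type N vacuum solutions with a non-constant scalar in the Brans–Dicke, general scalar–tensor and metric $f(R)$ models. Aligned null Maxwell fields are included, and so is a Weyl-squared term when the rays are geodesic and shear-free.

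## 1 Introduction

Gravitational wave observations test the radiative sector of a theory of gravity, whose exact model is a spacetime of Petrov type N. In General Relativity the Goldberg–Sachs theorem divides such spacetimes into Kundt, Robinson–Trautman and twisting waves. In a modified model that theorem no longer applies, and exact waves are usually found by inserting a known metric into the new field equations.

Baykal's review [1] does this for $pp$-waves in a range of models. It takes the Brans–Dicke scalar to depend on retarded time only, and the $f(R)$ waves there have $R=0$. The more general algebraically special waves are left as an open problem. Other work also fixes the form of the metric in advance [2–5]. In quadratic curvature gravity, the classification results of [6,7] assume a constant Ricci scalar and an algebraically special Ricci tensor.

The purpose of this paper is to remove the ansatz altogether for the scalar–tensor and $f(R)$ models. The only geometrical hypothesis in vacuum is that the Weyl tensor is of type N. Wherever the scalar is not constant, the following statements result.

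- The rays are geodesic and twist-free, and there are no Robinson–Trautman waves.
- Every potential admits Kundt waves on domain walls. For a generic potential there are no other type N solutions.
- A timelike scalar gradient is possible only for one two-parameter family of potentials.
- Among the $f(R)$ models, only $R^2$ and $|R-R_0|^{3/2}$ have waves other than those on domain walls.

Parts of the resulting list are known. The first family is that of Ozsváth, Robinson and Rózga [8]. The second contains the $pp$-waves on flat domain walls of Chamblin and Gibbons [9]. Where the scalar gradient is timelike, the third consists of perfect fluid metrics with geodesic rays, the class determined by Oleson [10], and no novelty is claimed for those line elements. The contribution here is the proof that the list is complete for every causal character of the gradient, the general form of each family, and the determination of the models that admit each.

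The paper is arranged as follows. Sect. 2 fixes the notation, describes the three families and states the theorem. Sect. 3 contains the proof, and Sect. 4 applies it to the individual models. A three-dimensional lemma is proved in the Appendix.

## 2 Geometrical preliminaries

### 2.1 The field equations relative to a null frame

All fields are smooth and all statements are local. The Newman–Penrose conventions are those of [11, Ch. 7], with mostly plus signature. The frame is $(k,l,m,\bar m)$, with derivatives $D,\Delta,\delta,\bar\delta$, and $\Pi\equiv R/24$. The vector $k$ is the repeated principal null direction, so $\Psi\equiv\Psi_4\neq0$ is the only Weyl scalar. A coordinate subscript denotes a partial derivative.

The field equations considered are

$$R_{ab}=2\eta\,\chi_{,a}\chi_{,b}+V(\chi)\,g_{ab}+2\mathcal R\,k_ak_b,\qquad \Box\chi=\tfrac12\eta V',\qquad \eta=\pm1. \tag{2.1}$$

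For $\mathcal R=0$ they follow from the Lagrangian $R-2\eta(\nabla\chi)^2-2V$. The radiation term will accommodate a Maxwell field or the Bach tensor. The contracted Bianchi identity gives

$$\kappa\mathcal R=0,\qquad D\mathcal R=(\rho+\bar\rho-2\epsilon-2\bar\epsilon)\mathcal R. \tag{2.2}$$

Any radiation present is assumed to be shear-free:

$$\sigma\mathcal R=0. \tag{2.3}$$

In vacuum this is no condition at all.

The Ricci scalars are

$$\begin{aligned}
&\Phi_{00}=\eta(D\chi)^2,\quad \Phi_{01}=\eta D\chi\,\delta\chi,\quad \Phi_{02}=\eta(\delta\chi)^2,\quad \Phi_{11}=\tfrac12\eta(D\chi\Delta\chi+|\delta\chi|^2),\\
&\Phi_{12}=\eta\Delta\chi\,\delta\chi,\quad \Phi_{22}=\eta(\Delta\chi)^2+\mathcal R,\quad 6\Pi=V+\eta(|\delta\chi|^2-D\chi\Delta\chi).
\end{aligned}$$

The commutators and the wave operator are

$$\begin{aligned}
[\Delta,D]&=(\gamma+\bar\gamma)D+(\epsilon+\bar\epsilon)\Delta-(\tau+\bar\pi)\bar\delta-(\bar\tau+\pi)\delta,\\
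[\delta,D]&=(\bar\alpha+\beta-\bar\pi)D+\kappa\Delta-\sigma\bar\delta-(\bar\rho+\epsilon-\bar\epsilon)\delta,\\
[\delta,\Delta]&=-\bar\nu D+(\tau-\bar\alpha-\beta)\Delta+\bar\lambda\bar\delta+(\mu-\gamma+\bar\gamma)\delta,\\
[\bar\delta,\delta]&=(\bar\mu-\mu)D+(\bar\rho-\rho)\Delta-(\bar\alpha-\beta)\bar\delta-(\bar\beta-\alpha)\delta,
\end{aligned}\tag{2.4}$$

$$\tfrac12\Box=-(D+\epsilon+\bar\epsilon-\bar\rho)\Delta-\mu D+(\delta-\bar\alpha+\beta+\bar\pi)\bar\delta+\pi\delta .$$

Every frame used in Sect. 3 has $\Phi_{01}=\Phi_{12}=0$. The Bianchi identities needed then read

$$\delta\Phi_{00}=(2\bar\alpha+2\beta-\bar\pi)\Phi_{00}+2\kappa\Phi_{11}+\bar\kappa\Phi_{02}, \tag{B1}$$

$$D\Phi_{02}=(2\epsilon-2\bar\epsilon+\bar\rho)\Phi_{02}+2\sigma\Phi_{11}-\bar\lambda\Phi_{00}, \tag{B2}$$

$$D\Psi+\Delta\Phi_{20}=(\rho-4\epsilon)\Psi-(2\gamma-2\bar\gamma+\bar\mu)\Phi_{20}-2\lambda\Phi_{11}+\bar\sigma\Phi_{22}, \tag{B3}$$

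$$\Delta\Phi_{00}+2D\Pi=(2\gamma+2\bar\gamma-\bar\mu)\Phi_{00}+2\rho\Phi_{11}+\bar\sigma\Phi_{02}, \tag{B4}$$

$$D\Phi_{22}+2\Delta\Pi=\sigma\Psi+(\bar\rho-2\epsilon-2\bar\epsilon)\Phi_{22}-2\mu\Phi_{11}-\bar\lambda\Phi_{20}, \tag{B5}$$

$$\delta\Phi_{20}-2\bar\delta\Pi=-\kappa\Psi+(2\bar\alpha-2\beta-\bar\pi)\Phi_{20}-2\pi\Phi_{11}+\bar\kappa\Phi_{22}, \tag{B6}$$

$$\bar\delta\Phi_{02}-2\delta\Pi=(\bar\tau+2\alpha-2\bar\beta)\Phi_{02}+2\tau\Phi_{11}-\bar\nu\Phi_{00}. \tag{B7}$$

The Ricci identities [11, (7.21a–r)] are quoted as (Ra)–(Rr). Those used below have the following left-hand sides.

| label | left side | label | left side | label | left side |
|---|---|---|---|---|---|
| Ra | $D\rho-\bar\delta\kappa$ | Rg | $D\lambda-\bar\delta\pi$ | Rl | $\delta\alpha-\bar\delta\beta$ |
| Rb | $D\sigma-\delta\kappa$ | Rh | $D\mu-\delta\pi$ | Rm | $\delta\lambda-\bar\delta\mu$ |
| Rd | $D\alpha-\bar\delta\epsilon$ | Ri | $D\nu-\Delta\pi$ | Rn | $\delta\nu-\Delta\mu$ |
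| Re | $D\beta-\delta\epsilon$ | Rj | $\Delta\lambda-\bar\delta\nu$ | Rp | $\delta\tau-\Delta\sigma$ |
| Rf | $D\gamma-\Delta\epsilon$ | Rk | $\delta\rho-\bar\delta\sigma$ | Rq | $\Delta\rho-\bar\delta\tau$ |

### 2.2 The geometrical description of the wave metrics

In each family $k_a\propto u_{,a}$, and the radiation term of (2.1) is written $\mathcal E\,u_{,a}u_{,b}$.

**(A) Kundt waves with a null or vanishing gradient.** Here $\chi=\chi(u)$ and $V'=0$ on the range of $\chi$, so that $V$ is constant. The metric is

$$g=2P^{-2}d\zeta\,d\bar\zeta-2q^2du\,dv+(\varkappa q^2v^2-2qq_uv-2qH)\,du^2, \tag{2.5}$$

$$P=1+\tfrac V6\zeta\bar\zeta,\qquad Pq=(1-\tfrac V6\zeta\bar\zeta)q_0+\bar q_1\zeta+q_1\bar\zeta,\qquad \varkappa=\tfrac V3q_0^2+2|q_1|^2,$$

with $q_0(u)$ real and $q_1(u)$ complex. The profile $H(u,\zeta,\bar\zeta)$ obeys

$$q\left(2P^2H_{\zeta\bar\zeta}+\tfrac23VH\right)=2\eta\chi_u^2+\mathcal E. \tag{2.6}$$

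The type is N where $(PH)_{\zeta\zeta}\ne0$.

**(B) Kundt waves on a domain wall.** For a constant $K$ and a function $Q(u,x)\neq0$ with $Q_{xx}+KQ=0$, put

$$h[H]=dx^2-2Q^2du\,dv+(\varkappa Q^2v^2-2QQ_uv-2QH)\,du^2,\qquad \varkappa=Q_x^2+KQ^2. \tag{2.7}$$

The solution is

$$g=a(w)^2\left(dw^2+h[H]\right),\qquad H=H(u,x,w),\qquad \chi=\chi(w),\quad \chi_w\ne0, \tag{2.8}$$

where the wall and the profile satisfy

$$3(a_w/a)_w=-2\eta\chi_w^2-a^2V,\qquad 3\left(K-a_w^2/a^2\right)=a^2V-\eta\chi_w^2, \tag{2.9}$$

$$H_{xx}+H_{ww}+2(a_w/a)H_w+KH=\mathcal E/Q. \tag{2.10}$$

The type is N where $[(\partial_x-i\partial_w)^2+K]H\neq0$.

**(C) Shearing waves.** Here $\eta=1$, $\mathcal R=0$, and $t=2\chi/\sqrt3$ is a coordinate. Let

$$S=s_+e^t+s_-e^{-t}\ne0,\qquad C=c_+(u)e^t+c_-(u)e^{-t},$$

where $s_\pm$ and $v_0\equiv6(s_+c_--s_-c_+)$ are constants. The potential is $V=v_0S_t$, and

$$g=S^{-2}\Big[-2G\,du\,dt+CG^2du^2+e^{-t}(dx+e^tG_x\,du)^2+e^{t}(dy-e^{-t}G_y\,du)^2\Big], \tag{2.11}$$

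where $G(u,x,y)\neq0$ satisfies

$$G_{xx}+c_+G=0,\qquad G_{yy}+c_-G=0. \tag{2.12}$$

The type is N where $C_u\neq0$. Since $(\nabla\chi)^2=-\frac34S^2C$, the gradient can be timelike or spacelike.

> **Theorem.** Let $(g,\chi,\mathcal R)$ be a type N solution of (2.1) and (2.3), with any smooth potential and either sign $\eta$. Near each point of an open dense set, either $\chi$ is constant and $g$ is an Einstein metric, or the solution belongs to (A), (B) or (C). Conversely, every member of these families is a solution.
>
> With $\mathcal R=0$ and $\chi$ non-constant, (B) occurs for every potential. Family (A) occurs exactly when $V$ is constant on an interval, and (C) exactly when $\eta=1$ and $V''=\frac43V$ on an interval.

## 3 Petrov type N gravitational waves with a scalar field

There are three cases: $D\chi\ne0$; $D\chi=0\ne\delta\chi$; and $D\chi=\delta\chi=0$. They do not depend on the choice of frame adapted to $k$. The points near which one case holds throughout form an open dense set.

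### 3.1 A scalar field varying along the rays

Let $D\chi\neq0$. A rescaling of $k$ and a null rotation about it give $D\chi=1$ and $\delta\chi=0$. Define

$$Y=\Delta\chi,\qquad L=\Delta-YD,\qquad Z=-(\gamma+\bar\gamma),\qquad W=\bar\rho Y-\mu .$$

Then $\Phi_{00}=\eta$, $\Phi_{11}=\eta Y/2$, $\Phi_{22}=\eta Y^2+\mathcal R$ and $6\Pi=V-\eta Y$. The commutators applied to $\chi$ give

$$DY=Z-(\epsilon+\bar\epsilon)Y,\quad \bar\alpha+\beta-\bar\pi+\kappa Y=0,\quad \delta Y=(\tau-\bar\alpha-\beta)Y-\bar\nu,\quad W=\bar W. \tag{3.1}$$

The scalar equation becomes

$$W-Z=\tfrac14\eta V'. \tag{3.2}$$

By (B1) and the second equation of (3.1), $\bar\alpha+\beta=0$ and $\bar\pi=\kappa Y$. Next, (B7) reads $\frac13\delta Y=\tau Y-\bar\nu$. Comparison with the third equation of (3.1) gives $\delta Y=0$ and $\nu=Y\bar\tau$. Now (B6) reduces to $\kappa\Psi=0$, and (B2) determines $\lambda$. Thus

$$\kappa=\pi=\bar\alpha+\beta=\delta Y=0,\qquad \nu=Y\bar\tau,\qquad \lambda=Y\bar\sigma. \tag{3.3}$$

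Identity (B4) reads $\frac13(\eta V'-DY)=W-2Z$. With (3.2) it gives

$$DY=2Z+W. \tag{3.4}$$

The identity (Rj) and the conjugate of (Rp) are

$$\begin{aligned}
\Delta\lambda-\bar\delta\nu&=-(\mu+\bar\mu+3\gamma-\bar\gamma)\lambda+(3\alpha+\bar\beta-\bar\tau)\nu-\Psi,\\
\bar\delta\bar\tau-\Delta\bar\sigma&=(\bar\mu-3\bar\gamma+\gamma)\bar\sigma+\lambda\bar\rho+(\bar\tau+\bar\beta-\alpha)\bar\tau .
\end{aligned}$$

Adding $Y$ times the second to the first and using (3.3) leaves $\bar\sigma\Delta Y=\bar\sigma Y(2Z+W)-\Psi$. By (3.4),

$$\Psi=-\bar\sigma\,LY. \tag{3.5}$$

Hence $\sigma\neq0$ and $LY\ne0$, and (2.3) forces $\mathcal R=0$.

Identity (B5) now reads $2YZ+\frac13(\eta V'Y-\Delta Y)=\eta\sigma\Psi+WY$, that is, $LY=-3\eta\sigma\Psi$. Together with (3.5) this gives

$$3\eta|\sigma|^2=1 .$$

So $\eta=1$, and a spin sets $\sigma=1/\sqrt3$. Then $\Psi$ is real by (3.5).

By (Rb), $\rho+\bar\rho+3\epsilon-\bar\epsilon=0$, so $\epsilon$ is real. Identity (B3) becomes $D\Psi=(\rho-4\epsilon)\Psi$, so $\rho$ is real and $\epsilon=-\rho$. Equations (3.1), (3.2) and (3.4) then give

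$$\mu=-\tfrac18V',\qquad Z=\rho Y+\mu,\qquad DY=3\rho Y+\mu. \tag{3.6}$$

Identity (Rm) gives $Y\beta=0$. Since $LY\neq0$, the function $Y$ is nonzero on a dense set, so $\alpha=\beta=0$. The identities (Rk), (Ra), (Rl), (Rh), (Rn), (Rq) now yield, in this order,

$$\delta\rho=0,\quad D\rho=\tfrac43-\rho^2,\quad \rho\mu=-\tfrac16V,\quad D\mu=-\tfrac16V,\quad \delta\bar\tau-\tau\bar\tau=\tfrac43Y,\quad L\rho=0. \tag{3.7}$$

The fourth equation is the restriction $V''=\frac43V$, or $V_{tt}=V$ with $t=2\sigma\chi$. The first, second and last show that $\rho=2\sigma S_t/S$ for a solution $S(t)$ of $S_{tt}=S$. The third says that $V$ and $S_t$ have zero Wronskian, so $V=v_0S_t$.

### 3.2 Integration of the shearing waves

Write $\sqrt2\,\delta=e_1+ie_2$, $\sqrt2\,\tau=\tau_1+i\tau_2$ and $\gamma-\bar\gamma=i\Gamma$. The commutators (2.4) become

$$\begin{aligned}
&[e_1,e_2]=0,\qquad [e_1,D]=-(\rho+\sigma)e_1,\qquad [e_2,D]=-(\rho-\sigma)e_2,\\
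&[L,D]=-2\rho L-\tau_1e_1-\tau_2e_2,\\
&[e_1,L]=\tau_1L+(Z+2\sigma Y)e_1+\Gamma e_2,\qquad [e_2,L]=\tau_2L+(Z-2\sigma Y)e_2-\Gamma e_1 .
\end{aligned}\tag{3.8}$$

By the first line, $D$, $S^{-1}e^{-t/2}e_1$ and $S^{-1}e^{t/2}e_2$ commute. Since $L\chi=0$, there are coordinates $(\chi,x,y,u)$ in which

$$D=\partial_\chi,\quad e_1=Se^{t/2}\partial_x,\quad e_2=Se^{-t/2}\partial_y,\quad L=N^{-1}(\partial_u-b_1\partial_x-b_2\partial_y). \tag{3.9}$$

Put $Y=\frac38S^2C$, where $C=C(u,t)$ because $\delta Y=0$. The last equation of (3.6) becomes $3(S_tC-SC_t)=v_0$. Differentiating it gives $C_{tt}=C$, so $C$ and $v_0$ are as in Sect. 2.2. Moreover,

$$Z\pm2\sigma Y=\pm\tfrac32\sigma S^2c_\pm e^{\pm t}.$$

The $L$-components of (3.8) give $N=2\sigma G/S^2$ and $\tau=-\delta G/G$, with $G=G(u,x,y)$. The other components of $[L,D]$ give $\partial_tb_1=e^tG_x$ and $\partial_tb_2=e^{-t}G_y$. Hence

$$b_1=e^tG_x+d_1,\qquad b_2=-e^{-t}G_y+d_2,$$

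with $d_i$ independent of $t$. What remains of (3.8) is

$$\partial_xb_1=-c_+e^tG,\qquad \partial_yb_2=c_-e^{-t}G,\qquad N\Gamma=-e^t\partial_xb_2=e^{-t}\partial_yb_1 .$$

Comparing powers of $e^t$ gives (2.12), $N\Gamma=G_{xy}$ and $d_i=d_i(u)$. Translations of $x$ and $y$ by functions of $u$ remove the $d_i$. The coframe dual to $(D,\,L+YD,\,e_1,\,e_2)$ then gives the metric (2.11).

For the converse, start from the data in (C) and define the frame and the quantities $\rho,\mu,Y,Z,\tau,\Gamma$ by the formulas above. Then (3.8) holds, so the spin coefficients are

$$\kappa=\pi=\alpha=\beta=0,\quad \sigma=\tfrac1{\sqrt3},\quad \epsilon=-\rho,\quad \gamma=\tfrac12(i\Gamma-Z),\quad \lambda=\sigma Y,\quad \nu=Y\bar\tau,$$

together with $\rho,\mu,\tau$. Direct differentiation gives (3.6), (3.7) and

$$D\tau=\rho\tau+\sigma\bar\tau,\qquad D\Gamma=2\rho\Gamma,\qquad \delta\tau-\tau^2=2\sigma(Z-i\Gamma).$$

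The Ricci identities now determine the whole curvature.

- (Ra), (Rb), (Rd), (Re), (Rg) give $\Phi_{00}=1$ and $\Psi_0=\Phi_{10}=\Psi_1=\Phi_{20}=0$.
- (Rh) gives $\Psi_2+2\Pi=\frac13(V-Y)$.
- (Rl) and (Rf) give $\Phi_{11}+\Pi-\Psi_2=\frac16V+\frac13Y$ and $\Phi_{11}-\Pi+\Psi_2=\frac23Y-\frac16V$. Hence $\Psi_2=0$, $\Phi_{11}=Y/2$ and $6\Pi=V-Y$.
- (Ri) and (Rm) give $\Psi_3\pm\Phi_{21}=0$, and (Rn) gives $\Phi_{22}=Y^2$.
- (Rj) gives $\Psi_4=-\sigma LY=-\frac3{16}S^4C_u/G$.

This is the first equation of (2.1), and the second follows from the contracted Bianchi identity.

Every solution of $V_{tt}=V$ can be written as $v_0S_t$, with $v_0=0$ and any $S$ if $V=0$. The condition on $c_\pm$ leaves one free function of $u$, so $C_u\ne0$ can be arranged. Thus all these potentials occur.

### 3.3 A scalar field varying only across the rays

Let $D\chi=0\neq\delta\chi$. A null rotation and a spin give $\Delta\chi=0$ and $\delta\chi=p>0$. Then $\Phi_{02}=2\Phi_{11}=\eta p^2$, $\Phi_{22}=\mathcal R$ and $6\Pi=V+\eta p^2$. Write

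$$\vartheta=\bar\alpha-\beta,\qquad \mu+\bar\lambda=-(\xi_1+i\xi_2),\qquad \rho=\rho_1+i\rho_2,$$

with $\xi_i,\rho_i$ real. The first three commutators applied to $\chi$ give

$$\pi+\bar\pi=-(\tau+\bar\tau),\quad Dp=(\sigma+\bar\rho+\epsilon-\bar\epsilon)p,\quad \Delta p=\xi_1p,\quad \gamma-\bar\gamma=-i\xi_2 .$$

Identity (B2) reads $2Dp=(2\epsilon-2\bar\epsilon+\bar\rho+\sigma)p$. Therefore

$$\sigma=-\bar\rho,\qquad Dp=0,\qquad \epsilon=\bar\epsilon. \tag{3.10}$$

The scalar equation is $\delta p=(\vartheta+\tau+\bar\tau)p+\frac14\eta V'$. When it is inserted in (B7) the potential cancels, leaving

$$2\bar\vartheta-\tfrac23\vartheta+\tfrac43(\tau+\bar\tau)=2\bar\vartheta+\tau+\bar\tau .$$

So $\vartheta$ is real, and

$$\tau+\bar\tau=2\vartheta,\qquad \delta p=\bar\delta p=3\vartheta p+\tfrac14\eta V'. \tag{3.11}$$

Identity (B6) becomes $4\eta\vartheta p^2=-\kappa\Psi+4\eta\vartheta p^2$, so again $\kappa=0$. By (2.3) and (3.10), $\rho\mathcal R=0$. With (2.2), identity (B5) then gives

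$$3\sigma\Psi=-\eta p^2(\xi_1+3i\xi_2). \tag{3.12}$$

It remains to exclude $\rho\neq0$. Put $U_0=2\vartheta^2+\eta p^2+2\Pi$. The sum of (Rl) and its conjugate is

$$(\delta+\bar\delta)\vartheta=U_0-2\rho_1\xi_1+4\rho_2\xi_2 .$$

Subtracting the conjugate of (Rq) from (Rp) gives

$$2\delta\vartheta=U_0-2i\xi_2\bar\rho .$$

These two equations imply $\rho_1\xi_1=3\rho_2\xi_2$ and $(\bar\delta-\delta)\vartheta=2i\rho_1\xi_2$.

Now apply the last commutator in (2.4) to $p$. By (3.11), it reads $3p(\bar\delta-\delta)\vartheta=-2i\rho_2\xi_1p$, so $3\rho_1\xi_2+\rho_2\xi_1=0$. The two real relations combine into

$$\rho\,(\xi_1+3i\xi_2)=0 .$$

By (3.12), $\rho\sigma\Psi=0$. Since $|\sigma|=|\rho|$, it follows that

$$\kappa=\sigma=\rho=\xi_1=\xi_2=0. \tag{3.13}$$

### 3.4 Integration of the waves on domain walls

By (3.10), (3.11) and (3.13), $p$ and $\vartheta$ are functions of $\chi$ alone. Define $z$ by $d\chi=\sqrt2\,p\,dz$. Its gradient is the unit vector $n=(m+\bar m)/\sqrt2$. Let $e=(m-\bar m)/(i\sqrt2)$.

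The $kk$, $ke$ and $le$ components of $\nabla n$ vanish by (3.13). Its $kl$ and $ee$ components are $\sqrt2\vartheta$ and $-\sqrt2\vartheta$. Hence

$$\nabla_an_b=\frac{a_z}{a}(g_{ab}-n_an_b)+\psi\,k_ak_b,\qquad \frac{a_z}{a}\equiv-\sqrt2\,\vartheta,$$

for some function $\psi$.

The rays are geodesic and twist-free, so $k_a\propto u_{,a}$. Since $n\cdot k=0$, the function $u$ is constant along $n$. In Gaussian coordinates based on a slice $z=z_0$, therefore,

$$g=dz^2+a^2\left(h-2\mathcal F\,du^2\right),$$

where $h$ is independent of $z$ and $\mathcal F=0$ at $z_0$.

The slices have second fundamental form $\mathsf K^i{}_j=(a_z/a)\delta^i_j-\mathcal F_zu^iu_j$, where $u_j=\partial_ju$ and $u^i=h^{ij}u_j$. The Gauss–Codazzi equations are

$$R_{zz}=-\partial_z\mathsf K-\mathsf K^i{}_j\mathsf K^j{}_i,\qquad R_{zi}=\nabla_j\mathsf K^j{}_i-\nabla_i\mathsf K,\qquad R^i{}_j={}^{(3)}\!R^i{}_j-\partial_z\mathsf K^i{}_j-\mathsf K\,\mathsf K^i{}_j .$$

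Since $u^i$ is affinely geodesic and non-expanding, $R_{zi}=0$ says that $u^j\partial_j\mathcal F_z=0$. So $\mathcal F$ is constant along the rays.

At $z=z_0$, the third equation shows that $\mathrm{Ric}(h)-2Kh\propto du^2$ for a constant $K$. The lemma in the Appendix gives $h=h[H_0]$. Thus $h-2\mathcal Fdu^2=h[H]$, with $H=H_0+\mathcal F/Q$ independent of $v$.

For any metric of this form, the same equations and the lemma give $R_{zi}=0$, $R_{zz}=-3a_{zz}/a$ and

$$R_{ij}=\frac{2K-aa_{zz}-2a_z^2}{a^2}\,g_{ij}+Q\left(H_{xx}+KH+a^2H_{zz}+3aa_zH_z\right)u_iu_j .$$

With $dw=dz/a$, the Einstein equations are therefore equivalent to (2.9) and (2.10). The scalar equation follows from (2.9) because $\chi_w\neq0$.

To find the Petrov type, pass to the conformal metric $\hat g=dw^2+h[H]$. For $H=0$ it is the product of a line with a space of constant curvature, and so is conformally flat. Its slices have second fundamental form $-QH_wdu^2$. In the frame of the Appendix, the Gauss–Codazzi equations show that $H$ adds only the curvature components

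$$\hat R_{lxlx}=Q(H_{xx}+KH),\qquad \hat R_{lxlw}=QH_{xw},\qquad \hat R_{lwlw}=QH_{ww}.$$

The middle one uses $\nabla_e\,du=-(Q_x/Q)\,du$ and $(\nabla_l\,du)(e)=-Q_x/Q$. After a boost to $k_a=-Qu_{,a}$, the only Weyl scalar is

$$\hat\Psi_4=\frac1{2Q}\left[(\partial_x-i\partial_w)^2+K\right]H. \tag{3.14}$$

These waves exist for every potential. The first equation of (2.9) and the scalar equation can be solved for any initial data with $\chi_w\neq0$, and the quantity $K$ defined by the second is then constant. For $\mathcal E=0$, the substitution $H=A(u)\,y(w)\cos nx$ reduces (2.10) to an ordinary differential equation for $y$. The type is N wherever $H_{xw}\ne0$.

### 3.5 A null or vanishing gradient

Let $D\chi=\delta\chi=0$.

Where $\Delta\chi\neq0$, boost to $\Delta\chi=1$. The commutators give $\kappa=0$, $\epsilon+\bar\epsilon=0$ and $\rho=\bar\rho$. The scalar equation gives $\rho=\frac14\eta V'(\chi)$, so $D\rho=0$. Then (Ra) reads $\rho^2+|\sigma|^2=0$, and hence $\rho=\sigma=V'=0$.

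Where $\chi$ is constant, $V'=0$, and $g$ is Einstein if $\mathcal R=0$. If $\mathcal R\ne0$, then $\kappa=\sigma=0$, and comparing (B5) with (2.2) gives $\rho=0$.

In both non-Einstein situations, $g$ is a type N metric with $\kappa=\sigma=\rho=0$ and $R_{ab}-Vg_{ab}\propto k_ak_b$, with $V$ constant. Ozsváth, Robinson and Rózga showed that such metrics are locally those of the form (2.5) with $(PH)_{\zeta\zeta}\neq0$, and that for them

$$R_{ab}-Vg_{ab}=q\left(2P^2H_{\zeta\bar\zeta}+\tfrac23VH\right)u_{,a}u_{,b}$$

(see [8] and [12, Ch. 18]). Since $d\chi\propto du$ and $\Box\chi(u)=0$, this gives family (A) and its converse. The proof of the theorem is complete. ∎

## 4 Type N waves in modified gravitational models

A tilde denotes the Jordan frame. The Petrov type is conformally invariant, and so is the vanishing of the geodesic curvature, shear and twist of the rays.

### 4.1 Type N waves in the Brans–Dicke and general scalar–tensor theories

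Consider the Lagrangian

$$\phi\tilde R-\frac{\omega(\phi)}{\phi}(\tilde\nabla\phi)^2-U(\phi)-F_{ab}F^{ab},\qquad \phi>0,\quad 2\omega+3\neq0,$$

with the Maxwell field either zero or null and aligned with $k$. The standard substitution

$$g=\phi\,\tilde g,\qquad d\chi=\tfrac12\sqrt{|2\omega+3|}\;d\ln\phi,\qquad \eta=\operatorname{sign}(2\omega+3),\qquad V=\frac{U}{2\phi^2} \tag{4.1}$$

gives (2.1). Condition (2.3) holds because a null Maxwell field has geodesic shear-free rays (the Mariot–Robinson theorem [11]).

In families (A) and (B), Maxwell's equations give $F=du\wedge d\mathcal A$, with $\mathcal A$ independent of $v$ and harmonic on the wave surfaces. The sources are $\mathcal E=4P^2|\mathcal A_\zeta|^2$ and $\mathcal E=2a^{-2}(\mathcal A_x^2+\mathcal A_w^2)$, respectively.

In (A) and (B) the scalar is constant along the rays, so $\tilde g$ is also a Kundt metric. In (C) the shear is nonzero. This proves the following.

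> **Corollary 1.** Where $d\phi\ne0$, every type N solution is, on an open dense set, locally $\tilde g=\phi^{-1}g$ with $g$ in (A), (B) or (C). Its rays are geodesic and twist-free, and they are non-expanding if they are shear-free. A timelike $d\phi$ requires $F=0$, $2\omega+3>0$ and $V''=\frac43V$.

For the Brans–Dicke theory, $V=0$ and the list is as follows.

1. Family (A) with $q=1$ gives the $pp$-waves with $\phi=\phi(u)$ of Tupper and of Robinson, reviewed in [1]. Non-constant $q$ gives the remaining Kundt waves.

2. In family (B), put $\Sigma=a^2$. Equations (2.9) become
$$\Sigma_{ww}=4K\Sigma,\qquad 4\eta\,\Sigma^2\chi_w^2=3(\Sigma_w^2-4K\Sigma^2),$$
which have elementary solutions. For example, $K=0$, $Q=1$ and $\Sigma=w$ give, for $\omega>-\frac32$,
$$\tilde g=w^{1-s}\left(dx^2+dw^2-2\,du\,dv-2H\,du^2\right),\qquad \phi=w^{s},\qquad s^2=\frac3{2\omega+3},$$
with $H_{xx}+H_{ww}+H_w/w=0$ in vacuum. At $\omega=0$ and $s=1$ this is itself a $pp$-wave. The form $\phi=\phi(u)$ used in [1] is therefore not forced even within the $pp$-wave ansatz.

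3. Family (C) occurs exactly when $\omega>-\frac32$, with $v_0=0$ and $\phi\propto e^{st}$. These waves have no counterpart among the type N Einstein spaces, whose rays cannot shear.

### 4.2 Type N waves in a metric f(R) gravity

Assume $f'f''\neq0$, and choose the overall sign so that $f'>0$. The model is the case $\omega=0$ of Sect. 4.1, with

$$\phi=f'(\tilde R)=e^t,\qquad U=\tilde Rf'-f,\qquad \tilde R=\frac{dU}{d\phi} .$$

Vacuum solutions with constant $\tilde R$ are Einstein spaces.

A constant $V$ means $U\propto\phi^2$, and hence $f\propto\tilde R^2$. The potentials $V=v_+e^t+v_-e^{-t}$ of family (C) give

$$U=2v_+\phi^3+2v_-\phi,\qquad \tilde R=6v_+\phi^2+2v_-,\qquad f=4v_+\phi^3,$$

and hence $f\propto|\tilde R-2v_-|^{3/2}$.

> **Corollary 2.** On an open dense set, the type N vacuum solutions with non-constant Ricci scalar are locally the metrics $g/f'$, with $g$ in the following families.
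>
> | model | families |
> |---|---|
> | $f=c\,\tilde R^2$ | (A) and (B) |
> | $f=c\,\lvert\tilde R-R_0\rvert^{3/2}$ | (B) and (C) |
> | $f$ of neither form on any interval | (B) only |

In particular, in the model $\tilde R-2\Lambda+b\tilde R^2$, away from $f'=0$, every non-Einstein type N vacuum solution is a wave on a domain wall.

### 4.3 Type N waves in a general quadratic curvature gravity

Add $-c_WC_{abcd}C^{abcd}$ to the Lagrangian of Sect. 4.2. For quadratic $f$ this is the general quadratic curvature model in four dimensions. The added term is conformally invariant. Its only effect on (2.1) is to replace the radiation term by $4c_WB_{ab}$, where $B_{ab}=(\nabla^c\nabla^d+\frac12R^{cd})C_{acbd}$ is the Bach tensor [7].

In spinor form, $B_{ABA'B'}$ is a constant multiple of $(\nabla^C_{A'}\nabla^D_{B'}+\Phi^{CD}{}_{A'B'})\Psi_{ABCD}$ [13]. Suppose the rays are geodesic and shear-free, so that $o^B\nabla_{BB'}o_A\propto o_A$. Each divergence of $\Psi\,o_Ao_Bo_Co_D$ then removes just one factor of $o$, and $B_{ABA'B'}\propto o_Ao_B$. Since the Bach tensor is real, $B_{ab}\propto k_ak_b$. The theorem therefore applies, and family (C) is excluded by its shear.

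When $\kappa=\sigma=\rho=0$ and $(D+4\epsilon)\Psi=0$, the surviving component is

$$B_{ab}l^al^b=2\left[(\delta+3\beta+\bar\alpha-\tau)(\delta+4\beta-\tau)+\Phi_{02}\right]\Psi .$$

For the metric $\hat g$ and the frame of (3.14), one has $\sqrt2\,\delta=\partial_x+i\partial_w$, $\alpha=\beta=\epsilon=0$, $\tau=-\delta\ln Q$ and $\Phi_{02}=K/2$. Using $B_{ab}=a^{-2}\hat B_{ab}$ gives

$$B_{ab}=\frac{Q}{2a^2}\,(\mathcal BH)\,u_{,a}u_{,b},\qquad \mathcal B=(\partial_x^2+\partial_w^2)^2+2K(\partial_x^2-\partial_w^2)+K^2 .$$

> **Corollary 3.** Let $f'f''\ne0$. A type N vacuum solution of the model $f(\tilde R)-c_WC_{abcd}C^{abcd}$ with geodesic shear-free rays is, on an open dense set, locally Einstein or Kundt. Suppose also that $\tilde R$ is not constant and that $f$ is not proportional to $\tilde R^2$ on any interval. Then the solutions are exactly the metrics $g/f'$ with $g$ given by (2.8), (2.9) and
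> $$H_{xx}+H_{ww}+2\frac{a_w}{a}H_w+KH=\frac{2c_W}{a^2}\,\mathcal BH .$$

For constant $\tilde R$ the Kundt property is that found in [6,7]. The hypothesis $f'\neq0$ cannot be dropped, since a non-Einstein twisting type N solution with $f'=0$ is given in [7].

## 5 Concluding comments

A varying scalar field restricts exact radiation severely. The Robinson–Trautman and twisting waves of General Relativity survive only with a constant scalar. Otherwise a type N solution is a Kundt wave or one of the explicit shearing metrics (2.11). For the scalar–tensor and $f(R)$ models, this settles the type N part of the problem left open in [1].

The classification is local, and it does not solve the type N Einstein equations themselves, whose general twisting solution is not known explicitly. With a Weyl-squared term the rays were assumed to be geodesic and shear-free, and it is not decided here whether that assumption can be removed. The Chern–Simons, tensor–tensor and nonminimally coupled Maxwell models of [1] are not treated.

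## 6 Appendix: Three-dimensional Kundt metrics

> **Lemma.** Let $h$ be a Lorentzian 3-metric, and let $du\neq0$ be null with non-expanding rays. If $\mathrm{Ric}(h)=2Kh+\mathcal S\,du^2$ with $K$ constant, then locally $h=h[H]$ for some $Q$ and $H(u,x)$. Conversely, $h[H]$ has a Ricci tensor of this form, with $\mathcal S=Q(H_{xx}+KH)$.

*Proof.* Choose an affine parameter $r$ with $\partial_r=-\nabla u$, and a coordinate $x$ constant along the rays. Because the expansion vanishes, $x$ can be normalized so that

$$h=-2\theta^0\theta^1+(\theta^2)^2,\qquad \theta^0=du,\quad \theta^1=dr+M\,dx+F\,du,\quad \theta^2=dx .$$

The dual frame is $l=\partial_u-F\partial_r$, $\partial_r$, $e=\partial_x-M\partial_r$. The connection 1-forms are

$$\omega^0{}_2=b\,\theta^0,\qquad \omega^0{}_0=b\,\theta^2+c\,\theta^0,\qquad \omega^1{}_2=b\,\theta^1+j\,\theta^0,$$

with $b=-M_r/2$, $c=-F_r$ and $j=e(F)-l(M)$.

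In three dimensions the hypothesis on the Ricci tensor is equivalent to

$$\Omega^0{}_2=K\theta^0\wedge\theta^2,\qquad \Omega^0{}_0=-K\theta^0\wedge\theta^1,\qquad \Omega^1{}_2=K\theta^1\wedge\theta^2-\mathcal S\,\theta^0\wedge\theta^2 .$$

The first two equations read

$$b_r=0,\qquad b_x+b^2=-K,\qquad c_r=K+b^2,\qquad e(c)=b_u .$$

Thus $b=Q_x/Q$ with $Q_{xx}+KQ=0$, and $\varkappa=Q_x^2+KQ^2$ depends only on $u$.

A shift of $r$ by a function of $(u,x)$ gives $M=-2rQ_x/Q$. Put $r=Q^2v$, so that $e=\partial_x$ at fixed $v$. The equations for $c$ integrate to

$$c=\varkappa v+Q_u/Q+c_0(u),$$

and rescaling $Q$ by a function of $u$ removes $c_0$. Hence

$$F=-\tfrac12\varkappa Q^2v^2-QQ_uv+QH(u,x),\qquad \theta^1=Q^2dv+(F+2QQ_uv)\,du,$$

which is (2.7).

For this metric,

$$j=v(QQ_{ux}-Q_uQ_x)+QH_x-Q_xH .$$

The remaining curvature form is

$$\Omega^1{}_2=d\omega^1{}_2-\omega^0{}_0\wedge\omega^1{}_2=K\theta^1\wedge\theta^2-j_x\,\theta^0\wedge\theta^2,$$

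and $j_x=Q(H_{xx}+KH)$. ∎
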